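\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
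\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{Spectra of Gaussian Quantum Markov Semigroups\\
by a Change of Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Gaussian quantum Markov semigroup with stable drift and a faithful
normal invariant state $\rho$. Fagnola and Li proved, in one mode, that the
semigroup induced by each $s$-embedding consists of Hilbert--Schmidt operators
at positive times, and that the spectrum of its generator is the additive
monoid generated by the drift eigenvalues. We give a short proof for any finite
number of modes. In an eigenbasis of $\rho$, a change of $s$ only conjugates
the matrix of the induced semigroup by a diagonal matrix. Hence, for any
quantum Markov semigroup, the Hilbert--Schmidt property passes from $s=0$ to
every $s\in[0,1]$, and the spectrum passes with it. For $s=0$, the only
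Gaussian computation needed is one application of the Weyl relation. The proof
uses no normal form, no Gaussian integral and no formula for Weyl operators
weighted by fractional powers of $\rho$. The same conjugation gives the
spectrum of the symmetric part and the spectral gap in one mode.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec-intro}

Let $\h=\Gamma(\C^d)$ be the Fock space of $d$ bosonic modes, and put
$\N=\{0,1,2,\ldots\}$. By a quantum Markov semigroup (QMS) we mean a
weak$^*$-continuous semigroup $(\cT_t)_{t\ge0}$ of normal unital completely
positive maps on $\cB(\h)$. We label the Weyl operators
$W(z)=\exp\sum_j(z_ja_j^\dagger-\overline{z_j}a_j)$ by $z\in\C^d\simeq\R^{2d}$.
The QMS is \emph{Gaussian} when
\begin{equation}\label{eq-action}
\begin{gathered}
 \cT_t(W(z))=\phi_t(z)\,W(\me^{t\bZ}z),\\
 \phi_t(z)=\exp\int_0^t\Big(\mi\,\zeta^T\me^{r\bZ}z
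   -\tfrac12(\me^{r\bZ}z)^T\mathbf C\,\me^{r\bZ}z\Big)\,\md r,
\end{gathered}
\end{equation}
for a real \emph{drift matrix} $\bZ$, a real symmetric matrix $\mathbf C$ and a
vector $\zeta\in\R^{2d}$. Semigroups with a quadratic Hamiltonian and linear
noise operators act in this way \cite{AFP21,AFP22}.

Suppose that $\rho$ is a faithful normal invariant state, and let $\cB_2(\h)$ be
the Hilbert--Schmidt space. For any QMS and any $s\in[0,1]$, the rule
\begin{equation}\label{eq-induced}
 T_t^{(s)}\big(\rho^{s/2}X\rho^{(1-s)/2}\big)
 =\rho^{s/2}\cT_t(X)\rho^{(1-s)/2},\qquad X\in\cB(\h),
\end{equation}
defines a strongly continuous contraction semigroup on $\cB_2(\h)$
\cite[Theorem~2.3]{CF00}. This is the semigroup \emph{induced} by the
$s$-embedding, and $L^{(s)}$ is its generator. The case $s=0$ is the GNS
embedding and $s=1/2$ is the KMS embedding.

For classical Ornstein--Uhlenbeck operators, Metafune, Pallara, and Priola
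expressed the spectrum through the drift eigenvalues \cite{MPP02}.
Chojnowska-Michalik and Goldys identified the semigroup as a second quantization
\cite{CMG96}, and van Neerven studied the spectrum by that route \cite{vN05}.
In the quantum case, the link between quasi-free maps and second quantization is
due to Evans and Lewis \cite{EL77}, and Cipriani, Fagnola, and Lindsay found the
spectrum of a symmetric model \cite{CFL00}.

Fagnola and Li \cite{FL25} solved the one-mode problem for every $s$ without
assuming symmetry. They construct polynomial eigenvectors, and they prove
compactness by computing a complex Gaussian kernel for $T_t^{(s)}$. The simplest
earlier proof known to us is that of Li \cite{Li26}, which covers $d$ modes and
represents each $T_t^{(s)}$ as a second quantization; for $s=1/2$ see also Liu,
Wan, and Wu \cite{LWW26}. Li's representation requires the value of
\begin{equation}\label{eq-weighted}
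 \Tr\big(\rho^{1-s}W(z)^*\rho^sW(w)\big)
\end{equation}
for every $s$. It is obtained from Williamson's normal form, its Bogoliubov
implementation, a lemma on weighted geometric means of matrices, and the thermal
formula \cite[Lemma~5.1]{FL25}, whose proof is an integration over coherent
states.

\paragraph{Main results and proof strategy.}
Let $\bZ$ be stable, with eigenvalues $\lambda_1,\ldots,\lambda_{2d}$ repeated
according to algebraic multiplicity. Theorem~\ref{thm-main} states that, for
every $s\in[0,1]$, the operator $T_t^{(s)}$ is Hilbert--Schmidt for $t>0$, the
generators $L^{(s)}$ and $L^{(s)*}$ have compact resolvent, and
\begin{equation}\label{eq-spectrum}
 \sigma(L^{(s)})=\Big\{\sum_{j=1}^{2d}n_j\lambda_j:n_j\in\N\Big\},\qquad
 \sigma(L^{(s)*})=\Big\{\sum_{j=1}^{2d}n_j\overline{\lambda_j}:n_j\in\N\Big\}.
\end{equation}
For $d=1$ this is the main theorem of \cite{FL25}, including defective drifts
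and the endpoint embeddings with zero gap.

Our proof never evaluates \eqref{eq-weighted} for $s\neq0$, so it needs none of
the four tools just listed. It has two steps.
\begin{enumerate}
\item \emph{The case $s=0$ suffices} (Theorem~\ref{thm-transfer}). This holds for
every QMS. The Hilbert--Schmidt bound is the arithmetic--geometric mean
inequality applied to matrix entries. The spectra agree because the finite
sections of the resolvents are similar matrices.
\item \emph{At $s=0$ the trace \eqref{eq-weighted} is given by the Weyl
relation.} The standard Fock-space argument then applies at once
(Proposition~\ref{prop-GNS}).
\end{enumerate}
The contribution of this paper is the reduction in the first step. The second
step is the case $s=0$ of Li's representation. It rests on ideas from
\cite{AW63,EL77,CMG96}, and we claim no novelty for it. The first step also has
precedents. Wirth \cite{Wi26} compares the \emph{operator} norms of different
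embeddings by interpolating between $s=0$ and $s=1$, and the independence of $p$
for the $L^p$-spectra of compact semigroups is classical
\cite[Section~1.6]{Da89}.

We also recover the diagonalization of $L^{(s)}+L^{(s)*}$ and the gap formula of
\cite{FL25} (Theorem~\ref{thm-gap}). We do not rederive the integral kernel or
the Sobolev estimate, which serve in \cite{FL25} as routes to compactness. Nor
do we rederive the exact norm formulas and converse statements of \cite{Li26}.

Section~\ref{sec-framework} lists the assumptions and the two Gaussian identities
that we need. Section~\ref{sec-transfer} carries out the reduction, and
Section~\ref{sec-GNS} finishes the proof of the main theorem.
Section~\ref{sec-gap} treats the symmetric part. For completeness,
Appendix~\ref{sec-appendix} verifies two standard facts.

\section{The Gaussian Framework}\label{sec-framework}

Scalar products are linear in the second variable, and
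$\langle X,Y\rangle_2=\Tr(X^*Y)$. We write $\|\cdot\|_{\HS}$ for the
Hilbert--Schmidt norm of an operator acting \emph{on} $\cB_2(\h)$. Let $\bJ$ be
the real matrix with $z^T\bJ w=\operatorname{Im}\langle z,w\rangle$. The Weyl
operators depend strongly continuously on $z$, span a weak$^*$-dense subspace of
$\cB(\h)$, and satisfy
\begin{equation}\label{eq-weyl}
 W(z)^*W(w)=\me^{\mi z^T\bJ w}\,W(w-z).
\end{equation}
Our hypotheses on the Gaussian QMS are the standing hypotheses of \cite{FL25}.

\begin{assumption}\label{ass-1}
Every eigenvalue of $\bZ$ has negative real part.
\end{assumption}

\begin{assumption}\label{ass-2}
There is a faithful normal invariant state $\rho$.
\end{assumption}

Put $\chi(z)=\Tr(\rho W(z))$. By invariance,
$\chi(z)=\phi_t(z)\chi(\me^{t\bZ}z)$. Letting $t\to\infty$ gives
$\chi(z)=\exp(\mi b^Tz-\frac12z^T\bS z)$ with $b$ real and $\bS$ real symmetric.
Define
\[
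 \Psi(z):=\chi(z)^{-1}W(z)\rho^{1/2}\in\cB_2(\h),\qquad \bQ:=\bS+\mi\bJ .
\]
The Hermitian matrix $\bQ$ is positive definite. This is the usual strict
uncertainty relation for a faithful state; see Appendix~\ref{sec-Q}.

\begin{lemma}\label{lem-Psi}
The vectors $\Psi(z)$, $z\in\R^{2d}$, are total in $\cB_2(\h)$, and
\begin{equation}\label{eq-Psi}
 T_t^{(0)}\Psi(z)=\Psi(\me^{t\bZ}z),\qquad
 \langle\Psi(z),\Psi(w)\rangle_2=\me^{z^T\bQ w}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq-action} and
$\chi(z)=\phi_t(z)\chi(\me^{t\bZ}z)$. The second follows from \eqref{eq-weyl} and
$\chi(w-z)=\overline{\chi(z)}\chi(w)\me^{z^T\bS w}$. If $Y$ is orthogonal to
every $\Psi(z)$, then $\Tr(\rho^{1/2}Y^*W(z))=0$ for all $z$. Hence the
trace-class operator $\rho^{1/2}Y^*$ vanishes, and $Y=0$ because $\rho$ is
injective.
\end{proof}

\section{Comparison of the Embeddings}\label{sec-transfer}

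In this section $(\cT_t)_{t\ge0}$ is an arbitrary QMS on $\cB(\h)$ with a
faithful normal invariant state $\rho$. Choose an orthonormal basis
$(e_j)_{j\in\N}$ with $\rho e_j=p_je_j$, so that $p_j>0$. For
$\alpha=(j,k)\in\N^2$, set
\[
 E_\alpha:=|e_j\rangle\langle e_k|,\qquad
 w_\alpha(s):=p_j^{s/2}p_k^{(1-s)/2}.
\]
The $E_\alpha$ form an orthonormal basis of $\cB_2(\h)$. The $s$-embedding
multiplies the entry $\langle e_j,Xe_k\rangle$ of $X$ by $w_\alpha(s)$. Taking
$X=E_{\alpha'}$ in \eqref{eq-induced} therefore gives
\begin{equation}\label{eq-entries}
 \langle E_\alpha,T_t^{(s)}E_{\alpha'}\rangle_2
 =\frac{w_\alpha(s)}{w_{\alpha'}(s)}\,\langle e_j,\cT_t(E_{\alpha'})e_k\rangle .
\end{equation}

\begin{theorem}\label{thm-transfer}
Suppose that $T_t^{(0)}$ is Hilbert--Schmidt for every $t>0$, and let
$s\in[0,1]$. Then $\|T_t^{(s)}\|_{\HS}\le\|T_t^{(0)}\|_{\HS}$ for $t>0$. The
generator $L^{(s)}$ has compact resolvent, and it has the same spectrum as
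$L^{(0)}$, with the same algebraic multiplicities.
\end{theorem}

\begin{proof}
\emph{The norm.} Denote the entry \eqref{eq-entries} by $m(s)$. Since
$w_\alpha(s)=w_\alpha(0)^{1-s}w_\alpha(1)^s$,
\[
 |m(s)|^2=|m(0)|^{2(1-s)}|m(1)|^{2s}\le(1-s)|m(0)|^2+s|m(1)|^2 .
\]
The antiunitary map $Y\mapsto Y^*$ intertwines $T_t^{(0)}$ and $T_t^{(1)}$,
because $\cT_t(X^*)=\cT_t(X)^*$. These two operators thus have the same
Hilbert--Schmidt norm. Summing over $\alpha,\alpha'$ proves the bound.

\emph{The resolvent.} Let
$K_s:=(1-L^{(s)})^{-1}=\int_0^\infty\me^{-t}T_t^{(s)}\,\md t$, the integral being
taken strongly. Then
\[
 \big\|K_s-\me^{-\varepsilon}T_\varepsilon^{(s)}K_s\big\|
 =\Big\|\int_0^\varepsilon\me^{-t}T_t^{(s)}\,\md t\Big\|\le\varepsilon,
\]
so $K_s$ is compact. The spectrum of $L^{(s)}$ therefore consists of
eigenvalues. Under $\lambda\mapsto(1-\lambda)^{-1}$ they correspond, with
algebraic multiplicities, to the nonzero eigenvalues of $K_s$.

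\emph{The spectrum.} Let $P_n$ be the orthogonal projection onto the span of the
$E_{(j,k)}$ with $j,k\le n$. Integrating \eqref{eq-entries} against $\me^{-t}$
shows that the finite matrices $P_nK_sP_n$ and $P_nK_0P_n$ are conjugate by
$\diag(w_\alpha(s)/w_\alpha(0))$. They therefore have the same eigenvalues. By
compactness they converge in norm to $K_s$ and $K_0$, respectively.

It remains to pass to the limit, which is the usual continuity argument for
isolated eigenvalues \cite{Ne51}. Fix $\xi\ne0$ and a closed disc centered at
$\xi$ that contains no other point of $\{0\}\cup\sigma(K_s)\cup\sigma(K_0)$. On
its boundary, the resolvent of $P_nK_sP_n$ converges uniformly to that of $K_s$.
The Riesz projections thus converge in norm, and idempotents at distance less
than one have equal rank. So, for large $n$, the multiplicity of $\xi$ for $K_s$
is the number of eigenvalues of $P_nK_sP_n$ in the disc. The same holds for
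$K_0$, and the two numbers coincide.
\end{proof}

\section{The GNS Embedding and the Full Spectrum}\label{sec-GNS}

We return to a Gaussian QMS satisfying Assumptions~\ref{ass-1} and~\ref{ass-2}.
Let $\cF_n$ be the space of symmetric tensors in $(\C^{2d})^{\otimes n}$. For a
matrix $B$, write $B^{[n]}$ for the derivative of $(\me^{tB})^{\otimes n}|_{\cF_n}$
at $t=0$. It applies $B$ to each factor in turn and adds the results. Suppose
that $B$ is triangular in a basis $x_1,\ldots,x_{2d}$, with diagonal entries
$\mu_1,\ldots,\mu_{2d}$. Order the symmetric products
$x_1^{n_1}\cdots x_{2d}^{n_{2d}}\in\cF_n$ by the size of $\sum_jjn_j$. In this
basis $B^{[n]}$ is triangular, with diagonal entries $\sum_jn_j\mu_j$.

\begin{proposition}\label{prop-GNS}
Choose a matrix $R$ with $R^*R=\bQ$ and put $A=R\bZ R^{-1}$. There is a unitary
identification of $\cB_2(\h)$ with $\bigoplus_n\cF_n$ under which $T_t^{(0)}$
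acts on $\cF_n$ as $(\me^{tA})^{\otimes n}$. Moreover, $T_t^{(0)}$ is
Hilbert--Schmidt for $t>0$.
\end{proposition}

\begin{proof}
The exponential vectors $e(x)=\bigoplus_nx^{\otimes n}/\sqrt{n!}$ satisfy
$\langle e(Rz),e(Rw)\rangle=\me^{z^T\bQ w}$ for $z,w\in\R^{2d}$. The tensors
$(Rz)^{\otimes n}$ with $z$ real span $\cF_n$, since $R$ is invertible and a
polynomial that vanishes on $\R^{2d}$ is zero. Up to constants, they are the
Taylor coefficients of $\tau\mapsto e(\tau Rz)$, so the vectors $e(Rz)$ are
total. By Lemma~\ref{lem-Psi}, $\Psi(z)\mapsto e(Rz)$ extends to a unitary, which
we use as the identification. The first identity in \eqref{eq-Psi} becomes
$T_t^{(0)}e(\tau Rz)=e(\tau\me^{tA}Rz)$ for real $\tau$. Comparing powers of
$\tau$ gives the action on $\cF_n$.

On $\cF_1$, contractivity of $T_t^{(0)}$ says that $\|\me^{tA}\|\le1$. For
$x\ne0$, the function $t\mapsto|\me^{tA}x|^2$ is thus nonincreasing. It is also
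real-analytic, and it tends to zero by Assumption~\ref{ass-1}, so it is constant
on no interval. Hence $|\me^{tA}x|<|x|$ for $t>0$, and in finite dimension this
gives $q_t:=\|\me^{tA}\|<1$. Consequently,
\[
 \|T_t^{(0)}\|_{\HS}^2\le\sum_{n\ge0}q_t^{2n}\dim\cF_n=(1-q_t^2)^{-2d}<\infty .
 \qedhere
\]
\end{proof}

\begin{theorem}\label{thm-main}
Let Assumptions~\ref{ass-1} and~\ref{ass-2} hold, and let $s\in[0,1]$. Then
$T_t^{(s)}$ is Hilbert--Schmidt for every $t>0$. The generators $L^{(s)}$ and
$L^{(s)*}$ have compact resolvent, and their spectra are the sets in
\eqref{eq-spectrum}. Each spectral value is an eigenvalue. Its algebraic
multiplicity is the number of tuples $(n_1,\ldots,n_{2d})$ that represent it.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-GNS}, Theorem~\ref{thm-transfer} applies, and only the
spectrum of $L^{(0)}$ remains to be found. Its resolvent $K_0$ is compact and
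block diagonal, with block $(1-A^{[n]})^{-1}$ on $\cF_n$. Each generalized
eigenspace of $K_0$ is the direct sum of those of the blocks. The eigenvalues of
$L^{(0)}$ are therefore those of the matrices $A^{[n]}$, $n\in\N$, counted with
multiplicity. Since $A$ is similar to $\bZ$, these are the sums
$\sum_jn_j\lambda_j$. The assertions about $L^{(s)*}$ follow by taking adjoints.
\end{proof}

\begin{remark}
Since $T_t^{(s)}=(T_{t/2}^{(s)})^2$, the operator $T_t^{(s)}$ is even trace class
for $t>0$.
\end{remark}

\begin{remark}
The argument also covers the inner product defined by an operator monotone
function $f\ge0$ with $f(1)=1$, such as the Bogoliubov--Kubo--Mori inner product.
The induced semigroup is again a strongly continuous contraction semigroup
\cite[Proposition~3.5]{Wi26}, and \eqref{eq-entries} holds with
$w_\alpha^2=p_kf(p_j/p_k)$. This expression is homogeneous of degree one and
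nondecreasing in $p_j$ and in $p_k$. So each matrix entry has modulus at most
$\max\{|m(0)|,|m(1)|\}$, and the Hilbert--Schmidt norm is at most
$\sqrt2\,\|T_t^{(0)}\|_{\HS}$. The rest of the proof is unchanged.
\end{remark}

\section{The Symmetric Part in One Mode}\label{sec-gap}

The gap formula of \cite{FL25} is stated for $d=1$ in the frame where the
invariant state is thermal, so we now work in that frame. With $z\in\C$ and
$N=a^\dagger a$, write
\[
 \rho=(1-\me^{-\beta})\me^{-\beta N},\qquad
 \bZ z=(\mi\Omega-\gamma)z+\mi\kappa\overline z,
\]
where $\beta>0$, $\Omega,\gamma\in\R$ and $\kappa\in\C$. Stability implies
$\gamma>0$. Here $\chi(z)=\exp(-\frac12\coth(\beta/2)|z|^2)$, so
\[
 z^T\bQ w=\frac{\overline zw+\me^{-\beta}z\overline w}{1-\me^{-\beta}} .
\]
In Proposition~\ref{prop-GNS} we may thus take for $R$ the matrix with
$Rz=(1-\me^{-\beta})^{-1/2}(z,\me^{-\beta/2}\overline z)^T$ for
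$z\in\C\simeq\R^2$. Then $A=A_0$, where
\[
 A_s:=\begin{pmatrix}
 -\gamma+\mi\Omega&\mi\kappa\,\me^{(1-2s)\beta/2}\\
 -\mi\overline\kappa\,\me^{-(1-2s)\beta/2}&-\gamma-\mi\Omega
 \end{pmatrix}.
\]

\begin{lemma}\label{lem-blocks}
For every $s\in[0,1]$, the operator $T_t^{(s)}$ acts on $\cF_r$ as
$(\me^{tA_s})^{\otimes r}$.
\end{lemma}

\begin{proof}
Let $h_{n,m}\in\cF_{n+m}$ be the normalized symmetric product of $n$ copies of
$(1,0)^T$ and $m$ copies of $(0,1)^T$. These vectors form an orthonormal basis of
$\cB_2(\h)$. The rotation $Y\mapsto\me^{\mi\theta N}Y\me^{-\mi\theta N}$ sends
$\Psi(z)$ to $\Psi(\me^{\mi\theta}z)$, and
$R(\me^{\mi\theta}z)=\diag(\me^{\mi\theta},\me^{-\mi\theta})Rz$. Comparing Taylor
coefficients as before, the rotation multiplies $h_{n,m}$ by
$\me^{\mi(n-m)\theta}$. In the number basis, it multiplies $E_{(j,k)}$ by
$\me^{\mi(j-k)\theta}$.

Hence $h_{n,m}$ lies in the closed span of the $E_{(j,k)}$ with $j-k=n-m$. For
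all these indices, $w_{(j,k)}(s)/w_{(j,k)}(0)=\me^{-s\beta(n-m)/2}$. So
\eqref{eq-entries} yields
\[
 \langle h_{n,m},T_t^{(s)}h_{n',m'}\rangle_2
 =\frac{\me^{-s\beta(n-m)/2}}{\me^{-s\beta(n'-m')/2}}\,
  \langle h_{n,m},T_t^{(0)}h_{n',m'}\rangle_2 .
\]
Thus $T_t^{(s)}$ preserves $\cF_r$ and acts there as
$(D\me^{tA}D^{-1})^{\otimes r}$, where
$D=\diag(\me^{-s\beta/2},\me^{s\beta/2})$. Finally, $DAD^{-1}=A_s$.
\end{proof}

Let $\cX$ be the algebraic sum of the spaces $\cF_r$. It is the space of
operators $\rho^{s/2}P\rho^{(1-s)/2}$ with $P$ a polynomial in $a$ and
$a^\dagger$; see Appendix~\ref{sec-poly}. As in \cite{FL25}, $\gap L^{(s)}$
denotes the infimum of $-\operatorname{Re}\langle Y,L^{(s)}Y\rangle_2$ over unit
vectors $Y\in\dom L^{(s)}$ orthogonal to $\ker L^{(s)}$.

\begin{theorem}\label{thm-gap}
Let $s\in[0,1]$ and $\nu_s^\pm:=-2\gamma\pm2|\kappa|\cosh((1-2s)\beta/2)$. The
operator $L^{(s)}+L^{(s)*}$ is essentially self-adjoint on $\cX$, and $\cX$
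contains an orthonormal basis of its eigenvectors. The spectrum of the closure is
$\{n\nu_s^++m\nu_s^-:n,m\in\N\}$, and
\[
 \gap L^{(s)}=\gamma-|\kappa|\cosh\Big(\frac{1-2s}{2}\,\beta\Big).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-blocks}, the projections onto the spaces $\cF_r$ commute with
the semigroup and with its adjoint. On $\cF_r$, the sum $L^{(s)}+L^{(s)*}$ acts
as $(A_s+A_s^*)^{[r]}$. The Hermitian matrix $A_s+A_s^*$ has eigenvalues
$\nu_s^\pm$, and $\nu_s^+\le0$ because $\me^{tA_s}$ is a contraction. The
normalized symmetric products of two orthonormal eigenvectors of this matrix form
an orthonormal basis of $\cB_2(\h)$ that spans $\cX$. In this basis
$L^{(s)}+L^{(s)*}$ is diagonal, with entries $n\nu_s^++m\nu_s^-$. It is therefore
essentially self-adjoint. The set of entries is closed, since
$\nu_s^-\le\nu_s^+\le0$, so it is the spectrum of the closure.

By Theorem~\ref{thm-main}, zero is a simple eigenvalue, so
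$\ker L^{(s)}=\cF_0$. If $Y=\sum_{r\ge1}Y_r\in\dom L^{(s)}$ with $Y_r\in\cF_r$,
then
\[
 2\operatorname{Re}\langle Y,L^{(s)}Y\rangle_2
 =\sum_{r\ge1}\langle Y_r,(A_s+A_s^*)^{[r]}Y_r\rangle_2
 \le\sum_{r\ge1}r\nu_s^+\|Y_r\|_2^2\le\nu_s^+\|Y\|_2^2 .
\]
Equality holds for an eigenvector in $\cF_1$, so $\gap L^{(s)}=-\nu_s^+/2$.
\end{proof}

\begin{remark}
The inequality $\nu_0^+\le0$ reads $\gamma\ge|\kappa|\cosh(\beta/2)$. Together
with $\gamma>0$, it shows that the gap is positive for $0<s<1$. The diagonal form
also shows that the closure of $L^{(s)}+L^{(s)*}$ has compact resolvent exactly
when the gap is positive.
\end{remark}

\appendix
\section{Two Standard Facts}\label{sec-appendix}

\subsection{Positivity of the Matrix \texorpdfstring{$\bQ$}{Q}}\label{sec-Q}

The proof of Lemma~\ref{lem-Psi} does not use positivity of $\bQ$. Let
$u_1,\ldots,u_{2d}$ be the standard basis of $\R^{2d}$. By \eqref{eq-Psi},
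\[
 \Big\langle\frac{\Psi(\tau u_j)-\Psi(0)}{\tau},
            \frac{\Psi(\tau'u_k)-\Psi(0)}{\tau'}\Big\rangle_2
 =\frac{\me^{\tau\tau'\bQ_{jk}}-1}{\tau\tau'}\longrightarrow\bQ_{jk}
 \qquad(\tau,\tau'\to0).
\]
So the difference quotients are Cauchy, and their limits $Y_j=\partial_j\Psi(0)$
have Gram matrix $\bQ$. On finite-particle vectors, $Y_j^*=\rho^{1/2}B_j$. Up to
additive constants, the operators $B_j$ are $a_k-a_k^\dagger$ and
$-\mi(a_k+a_k^\dagger)$ for $1\le k\le d$, so they are linearly independent.
Since $\rho^{1/2}$ is injective, the $Y_j$ are linearly independent too. Hence
$\bQ>0$.

\subsection{Embedded Polynomials}\label{sec-poly}

In the setting of Section~\ref{sec-gap}, the space
$\cF_0\oplus\cdots\oplus\cF_r$ is spanned by the derivatives of order at most $r$
of the maps $\tau\mapsto\Psi(\tau z)$ at zero. By the Leibniz rule, removing the
factor $\chi(\tau z)^{-1}$ does not change this span. The derivatives then become
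$(za^\dagger-\overline za)^n\rho^{1/2}$ with $n\le r$, as one checks on each
number vector. By polarization and the relation $[a,a^\dagger]=1$, they span the
operators $P\rho^{1/2}$ with $\deg P\le r$. Finally,
\[
 \rho^{s/2}a^{\dagger n}a^m\rho^{(1-s)/2}
 =\me^{-s\beta(n-m)/2}\,a^{\dagger n}a^m\rho^{1/2},
\]
so every $s$-embedding of the polynomials gives this same space.

\end{document}
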